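# Logarithmic Kodaira–Akizuki–Nakano vanishing for arbitrary line bundles on singular pairs

Claude

*Autonomous unpublished manuscript*

A vanishing theorem usually asks for a positive line bundle and says nothing when that hypothesis fails. In this article the hypothesis is removed from the logarithmic Kodaira–Akizuki–Nakano theorem. For any line bundle on any projective pair we bound the set of bidegrees in which cohomology can survive. Throughout, $X$ is a complex projective variety of dimension $n$ and $L$ is a line bundle on $X$. We begin with the classical statement.

**0.1 Theorem** [Akizuki-Nakano54], [Esnault-Viehweg92, 6.4]. *If $X$ is smooth, $D$ is a simple normal crossing divisor and $L$ is ample, then*
$$H^q(X,\Omega^p_X(\log D)\otimes L)=0\qquad\text{for }p+q>n.$$

For $p=n$ and $D=0$ it is enough that $L$ be nef and big, by Kawamata and Viehweg. For $p<n$ it is not [Ramanujam72]. On a singular variety one uses Du Bois complexes in place of forms. This was done in [GNPP88] for $D=\emptyset$, and by Kovács for pairs:

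**0.2 Theorem** [Kovács00, 4.3]. *Let $D$ be an effective divisor, and let $L$ be semi-ample and ample with respect to $X\setminus D$. Assume that on some modification of $X$, isomorphic over $X\setminus D$, there is an effective $\mathbb Q$-divisor $B$ whose support is the preimage of $D$ and for which $L+B$ is ample. Then*
$$\mathbb H^q(X,\underline\Omega^p_X(\log D)\otimes L)=0\qquad\text{for }p+q>n.$$

**0.3** The other results relevant here fall into three groups.

For *semi-ample* $L$, the range of vanishing is controlled by the fibres of the associated morphism [Sommese78], [Esnault-Viehweg92], [deCataldo-Migliorini02]. Statements of this type also follow from Saito's vanishing theorem [Saito90].

For *nef and big* $L$ on singular varieties there are theorems in special bidegrees, or with conditions imposed along the base locus [Popa14], [L.Wu15], [Hiatt26], [Watanabe26]. For nef $L$ on smooth $X$, [X.Wu20] gives vanishing for $p+q>n+\max\{0,\dim\mathbf B_+(L)\}$. Very recently a vanishing theorem for nef vector bundles, governed by numerical dimensions on subvarieties, appeared in [Nef26].

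*Without nefness*, Küronya proved for smooth $X$ that $H^q(X,\omega_X\otimes L)=0$ for $q>k$, if $L$ is nef and big on a general complete intersection of codimension $k$ [Küronya10, Theorem B].

We combine the conditions of Kovács and Küronya into an invariant that is measured on each subvariety separately.

**0.4 Definition.** Let $D\subsetneq X$ be closed and let $V\not\subset D$ be a subvariety of dimension $d$. The *defect* $\delta(V)$ is the least $k\geq0$ for which there exist

- an alteration $Y\to V$,
- an effective $\mathbb Q$-divisor $B$ on $Y$ whose support is the preimage of $D$, and
- ample effective Cartier divisors $H_1,\dots,H_k$ on $Y$ whose intersection $T$ has dimension $d-k$,

such that $L$ and $L+B$ are nef on $T$ and $(L+B)^{d-k}\cdot H_1\cdots H_k>0$. For $k=0$ we put $T=Y$.

One always has $\delta(V)\leq\dim V$. The choices made for different $V$ need not be related.

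**0.5 Main Theorem.** *Let $X$ be a projective variety, $D\subsetneq X$ any closed subset and $L$ any line bundle. If*
$$\mathbb H^q(X,\underline\Omega^p_X(\log D)\otimes L)\neq0,$$
*then there is a subvariety $V\not\subset D$ with*
$$\max\{p,q\}\leq\dim V\qquad\text{and}\qquad p+q\leq\dim V+\delta(V).\tag{0.5.1}$$

Under the assumptions of (0.2) every defect is zero, so (0.2) is a special case. Küronya's theorem follows from the case $p=n$. Next, semi-ampleness may be replaced by nefness, and ampleness of $L+B$ by a much weaker numerical condition.

**0.6 Corollary.** *Let $B$ be an effective $\mathbb Q$-divisor with support $D$, and assume that $L$ and $L+B$ are nef. Then*
$$\mathbb H^q(X,\underline\Omega^p_X(\log D)\otimes L)=0\qquad\text{for }p+q>\max_{V\not\subset D}\big(2\dim V-\nu((L+B)|_V)\big).$$

The closest work to (0.6) is [Nef26]. I do not claim as new the case in which $X$ is smooth and $D$ is empty.

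In the semi-ample case the region (0.5.1) is exact, bidegree by bidegree, for every given pair.

**0.7 Theorem.** *In (0.6) assume that $L$ and $L+B$ are semi-ample, and let $p,q\geq0$. Then some $V\not\subset D$ satisfies (0.5.1) if and only if there is a finite morphism $f:Y\to X$ from a variety, with $f(Y)\not\subset D$, such that*
$$\mathbb H^q(Y,\underline\Omega^p_Y(\log f^{-1}D)\otimes f^*L)\neq0.$$

On a smooth variety one can say more than (0.5): the base locus matters only when $q$ is at most its dimension.

**0.8 Theorem.** *Let $X$ be smooth, $D$ a simple normal crossing divisor, $B$ a $\mathbb Q$-divisor with $0\leq B\leq D$, and $L$ any line bundle.*

(0.8.1) *Assume $\operatorname{supp}B=D$. Let $Z=\mathbf B(L+B)$, and let $\phi$ be the morphism on $X\setminus Z$ given by a sufficiently divisible multiple of $L+B$. If $H^q(X,\Omega^p_X(\log D)\otimes L)\neq0$ and $q>\dim Z$, then there is a subvariety $V\not\subset Z\cup D$ with*
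$$\max\{p,q\}\leq\dim V\qquad\text{and}\qquad p+q\leq2\dim V-\dim\phi(V\setminus Z).$$

(0.8.2) *One has $H^q(X,\Omega^p_X(\log D)\otimes L)=0$ whenever $p+q>n$ and $q>\dim\mathbf B_+(L+B)$.*

**0.9** These results have limits. The converse (0.7) is false for general nef bundles, see (6.4). I do not know whether (0.8.1) has an analogue with the diminished base locus in place of $Z$. Also, the theorems for semi-ample bundles that are stated in terms of cohomological dimension use different information about $X\setminus D$, and are not superseded by (0.5).

The proof of (0.5) cuts $X\setminus D$ into strata, each of which may be shrunk and altered at will (§1). On a single stratum we use a Gysin map, as Ramanujam and Kovács did (§2). A hyperplane section need not lower the defects of all its subvarieties, but we show that those in general position are small enough to be harmless (§§3–4). Theorems (0.8) and (0.7) are proved in §5 and §6.

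**Definitions and Notation.** We work over $\mathbb C$. Varieties are integral and subvarieties are closed. An *alteration* is a surjective, generically finite morphism of projective varieties. An *effective $\mathbb Q$-divisor* is a non-negative rational multiple of an effective Cartier divisor. We abbreviate "reduced simple normal crossing" to *snc*. Line bundles are often written additively, and pull-backs are often suppressed.

The numerical dimension of a nef class is denoted by $\nu$. The stable, augmented and diminished base loci are $\mathbf B$, $\mathbf B_+$ and $\mathbf B_-$ [ELMNP06]. The last is a countable union of subvarieties, and its dimension is the largest of their dimensions. We put $\dim\emptyset=-\infty$. *Very general* means outside a countable union of proper closed subsets.

## §1. Du Bois complexes of strata

Mixed Hodge modules are used only to organize the Du Bois complexes of [DuBois81]. On a projective variety $X$, Saito's theory provides exact functors
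$$\operatorname{gr}^F_{-p}\operatorname{DR}:D^b\mathrm{MHM}(X)\to D^b_{coh}(X)$$
that commute with projective direct images [Saito88, 2.3.7], [Saito90].

**1.1 Definition.** A *triple* $(X,D,L)$ consists of a projective variety, a closed subset $D\neq X$ and a line bundle. Let $j:U=X\setminus D\to X$ be the inclusion. For a locally closed subset $i:S\to U$ put
$$H^{p,q}(S)=\mathbb H^{p+q}\big(X,\operatorname{gr}^F_{-p}\operatorname{DR}(j_*i_!\mathbb Q^H_S)\otimes L\big).$$
If $f:Y\to X$ is a morphism of projective varieties with $f(Y)\not\subset D$, then $Y$ is given the triple $(Y,f^{-1}D,f^*L)$.

**1.2 Proposition.**

(1.2.1) *$H^{p,q}(U)=\mathbb H^q(X,\underline\Omega^p_X(\log D)\otimes L)$.*

(1.2.2) *For $S'$ open in $S$ there is a long exact sequence*
$$\cdots\to H^{p,q}(S')\to H^{p,q}(S)\to H^{p,q}(S\setminus S')\to H^{p,q+1}(S')\to\cdots.$$

(1.2.3) *Let $f$ be as in (1.1), and let $S'\subset f^{-1}U$ be locally closed and mapped properly to $S$. Then there is a natural pull-back $H^{p,q}(S)\to H^{p,q}(S')$. It is bijective if $S'\to S$ is an isomorphism. It is injective if $S$ is smooth and $S'\to S$ is a generically finite surjection of varieties.*

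(1.2.4) *If $X$ is smooth and $\Delta=D+E$ is an snc divisor, then*
$$H^{p,q}(X\setminus\Delta)=H^q(X,\Omega^p_X(\log\Delta)(-E)\otimes L).$$

(1.2.5) *$H^{p,q}(S)=0$ unless $0\leq p,q\leq\dim S$.*

**Proof.** (1.2.1) is Saito's comparison theorem [Saito00, §4]. (1.2.2) comes from the distinguished triangle of an open subset and its complement.

In (1.2.3) let $g:S'\to S$ be the induced map and let $i',j'$ be the inclusions on $Y$. Properness gives $f_*j'_*i'_!\mathbb Q^H_{S'}=j_*i_!g_*\mathbb Q^H_{S'}$, and the pull-back is induced by $\mathbb Q^H_S\to g_*\mathbb Q^H_{S'}$. In the last case this map has a left inverse. To see this we may replace $S'$ by a resolution, and then the composite of the map with its dual is multiplication by $\deg g$.

For (1.2.4) we identify the underlying complexes by induction on the number of components of $E$, starting from (1.2.1). If $E=E'+E_1$ with $E_1$ irreducible, the triangle behind (1.2.2) is the restriction sequence [Esnault-Viehweg92, 2.3]
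$$0\to\Omega^p_X(\log\Delta)(-E)\to\Omega^p_X(\log(D+E'))(-E')\to\Omega^p_{E_1}(\log(D+E'))(-E')\to0.$$

For (1.2.5), stratify $S$ by smooth varieties, resolve their closures and apply (1.2.2)–(1.2.4). $\square$

## §2. Perturbation and the Gysin map

Our basic vanishing theorem is the following form of (0.1).

**2.1 Theorem** [Esnault-Viehweg92, §6], [AMPW18]. *Let $\Delta=D+E$ be an snc divisor on a smooth projective variety $Y$, and let $L$ be a line bundle. Let $\Theta$ be a $\mathbb Q$-divisor supported on $\Delta$, with coefficients in $[0,1]$ along $D$ and in $[-1,0]$ along $E$. If $L+\Theta$ is ample, then*
$$H^q(Y,\Omega^p_Y(\log\Delta)(-E)\otimes L)=0\qquad\text{for }p+q>\dim Y.$$

**2.1.1 Remark.** The theorem of [AMPW18] says that $H^b(Y,\Omega^a_Y(\log\Delta)(-\lceil A\rceil))=0$ for $a+b<\dim Y$, if $A$ is an ample $\mathbb Q$-divisor with fractional part supported on $\Delta$. To obtain (2.1), perturb the coefficients of $\Theta$ into the open intervals. Then $A=L+\Theta$ has $\lceil A\rceil=L+D$, and one applies Serre duality.

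**2.2** For the rest of this section $(Y,D,L)$ is a triple of dimension $d$, and $D$ is the support of an effective $\mathbb Q$-divisor $B$.

Given a smooth dense open set $S\subset Y\setminus D$, choose a resolution $\mu:Y'\to Y$ by blow-ups with centres over $Y\setminus S$, such that $\Delta=Y'\setminus S$ is snc. Write $\Delta=D'+E$ with $D'=\operatorname{supp}\mu^*B$. There is an effective $\mathbb Q$-divisor $F$ supported on $\Delta$ such that $-F$ is $\mu$-ample. By (1.2),
$$H^{p,q}(S)=H^q(Y',\Omega^p_{Y'}(\log\Delta)(-E)\otimes L).$$

For $B=0$ the next lemma is a version of Steenbrink's vanishing theorem, cf. [Steenbrink85], [Watanabe26].

**2.3 Lemma.** *Assume that $L$ is nef and that $L+B$ is nef and big. Then for every sufficiently small dense open $S\subset Y$ one has $H^{p,q}(S)=0$ for $p+q>d$.*

**Proof.** Write $L+B\sim_{\mathbb Q}A+G$ with $A$ ample and $G$ effective. Let $S$ be smooth and disjoint from $D\cup\operatorname{supp}G$. In (2.2), scale $F$ so that $\mu^*A-F$ is ample, and put
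$$\Theta=\epsilon\mu^*B-\eta(\mu^*G+F),\qquad0<\eta\ll\epsilon\ll1.$$
Every component of $D'$ occurs in $\mu^*B$, so the coefficients of $\Theta$ are as in (2.1). Moreover
$$\mu^*L+\Theta\sim_{\mathbb Q}(1-\epsilon)\mu^*L+(\epsilon-\eta)\mu^*(L+B)+\eta(\mu^*A-F)$$
is ample. Apply (2.1). $\square$

**2.4 Lemma.** *Assume $d\geq2$. Let $A$ be very ample with $L+A$ ample, and let $S\subset Y\setminus D$ be smooth, open and dense. For general $H\in|A|$ there is a surjection*
$$H^{p-1,q-1}(S\cap H)\to H^{p,q}(S)\qquad\text{for }p+q>d.$$

**Proof.** By Bertini's theorem $H'=\mu^*H$ is smooth and irreducible, and $\Delta+H'$ is snc. Tensor the residue sequence
$$0\to\Omega^p_{Y'}(\log\Delta)\to\Omega^p_{Y'}(\log(\Delta+H'))\to\Omega^{p-1}_{H'}(\log\Delta|_{H'})\to0$$
with $L(-E)$. By (1.2), the connecting homomorphism is a map $H^{p-1,q-1}(S\cap H)\to H^{p,q}(S)$.

Put $\Theta=H'+\epsilon\mu^*B-\eta F$ with $0<\eta\ll\epsilon\ll1$. Since $L+A+\epsilon B$ is ample on $Y$, the class $\mu^*L+\Theta$ is ample on $Y'$. Now (2.1), with $D'+H'$ in place of $D$, shows that $H^q$ of the middle term vanishes for $p+q>d$. $\square$

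## §3. The defect

We first record some upper bounds.

**3.1 Lemma.** *Let $(X,D,L)$ be a triple and $V\not\subset D$ a subvariety.*

(3.1.1) *One has $\delta(V)\leq\dim V$. Under the assumptions of (0.2), $\delta(V)=0$.*

(3.1.2) *If $V'\to V$ is a finite surjection of varieties, then $\delta(V')\leq\delta(V)$.*

*Assume further that $D$ is the support of an effective $\mathbb Q$-divisor $B$.*

(3.1.3) *If $L$ and $L+B$ are nef, then $\delta(V)\leq\dim V-\nu((L+B)|_V)$.*

(3.1.4) *If $V\not\subset\mathbf B_+(L+B)$, then $\delta(V)\leq b$, where*
$$b=\max\{0,\dim\mathbf B_-(L),\dim\mathbf B_-(L+B)\}.$$

**Proof.** For the first part of (3.1.1), blow up $D\cap V$ and take $T$ finite. For the second, let $Y$ be the strict transform of $V$ on the given modification and take $k=0$.

For (3.1.2), start from data for $V$ and pull them back to a component of $Y\times_VV'$ that dominates $Y$. This component is finite over $Y$, so the $H_i$ remain ample.

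For the last two statements take $Y=V$ and very general very ample $H_i$. Then (3.1.3) is the definition of $\nu$. In (3.1.4) we may assume $b<\dim V$, and we take $k=b$. The variety $T$ meets the two diminished base loci in a countable set. A curve of negative degree lies in the diminished base locus, so $L$ and $L+B$ are nef on $T$. Finally $T\not\subset\mathbf B_+(L+B)$, so $L+B$ is big on $T$. $\square$

The following lemma drives the induction. For nef bundles without boundary, its second part corresponds to [Nef26, Lemma 2.1], which is proved with the same incidence variety.

**3.2 Lemma.** *Let $Y,B,H_1,\dots,H_k$ be as in (0.4), with $0<k<d$ and all $H_i$ very ample. Consider defects in the triple $(Y,\operatorname{supp}B,L)$.*

(3.2.1) *A very general $H\in|H_1|$ is a subvariety with $\delta(H)\leq k-1$.*

(3.2.2) *There is a dense open set $Y^\circ\subset Y\setminus\operatorname{supp}B$ such that $\delta(W)\leq k$ for every subvariety $W$ that meets $Y^\circ$.*

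**Proof.** Let $G=\prod|H_i|$. For $t\in G$ let $T_t$ be the intersection of the corresponding divisors, and let $\mathcal T\subset Y\times G$ be the total space of this family. The projection $\mathcal T\to Y$ is a locally trivial bundle whose fibre is a product of projective spaces.

The classes $L$ and $L+B$ are nef on one fibre of $\mathcal T\to G$. Hence they are nef on the very general fibre [Lazarsfeld04, 1.4.14]. That fibre is integral of dimension $d-k$, and $L+B$ has positive top self-intersection on it. A very general $H\in|H_1|$ is integral and is the first entry of such a $t$. This proves (3.2.1).

For very general $t$, Kodaira's lemma gives a positive integer $m$, with $mB$ Cartier, such that
$$H^0\big(T_t,\,m(L+B)-H_1\big)\neq0.$$
By countability, a single $m$ works for a Zariski dense set of $t$. By generic flatness and base change, $m(L+B)-H_1$ therefore has a non-zero section $s$ on the part of $\mathcal T$ lying over a dense open subset of $G$. Let $\mathcal T^\circ$ be the open set where $s$ is defined and does not vanish. Let $Y^\circ$ be its image in $Y$, with $\operatorname{supp}B$ removed. This is open and dense.

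Let $W$ meet $Y^\circ$. By (3.1.1) we may assume $\dim W>k$. The preimage of $W$ in $\mathcal T$ is irreducible, surjects onto $G$ and meets $\mathcal T^\circ$. So for very general $t$ the intersection $W\cap T_t$ is integral of dimension $\dim W-k$, and $s$ does not vanish identically on it. Thus $L+B$ is big on $W\cap T_t$. Both $L$ and $L+B$ are nef there, and hence $\delta(W)\leq k$. $\square$

## §4. The vanishing theorem

The Main Theorem is the case $S=X\setminus D$ of the following.

**4.1 Theorem.** *Let $(X,D,L)$ be a triple and let $S\subset X\setminus D$ be locally closed. If $H^{p,q}(S)\neq0$, then there is a subvariety $V\subset X$, with generic point in $S$, such that*
$$\max\{p,q\}\leq\dim V\qquad\text{and}\qquad p+q\leq\dim V+\delta(V).$$

**Proof.** We use induction on $d=\dim S$, for all triples at once. The main step is the following claim.

(4.1.1) *Let $V\not\subset D$ have dimension $d$ and defect $k$. For every sufficiently small dense open $S_V\subset V$ one has $H^{p,q}(S_V)=0$ for $p+q>d+k$.*

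If $k=d$, this is (1.2.5). Otherwise choose $Y,B,H_1,\dots,H_k$ as in (0.4). Take $S_V$ smooth, and let $S_Y$ be its preimage in $Y$. By (1.2.3) it suffices to prove the vanishing for $S_Y$. By shrinking $S_V$ we can make $S_Y$ lie in any given dense open subset of $Y$. So the case $k=0$ is (2.3).

Let $0<k<d$. Replacing the $H_i$ by multiples, we may assume that they are very ample and that $L+H_1$ is ample. Let $S_Y$ be smooth and contained in the set $Y^\circ$ of (3.2.2). After that, choose a very general $H\in|H_1|$.

Suppose that $H^{p,q}(S_Y)\neq0$ with $p+q>d+k$. Then $H^{p-1,q-1}(S_Y\cap H)\neq0$ by (2.4). By induction there is a subvariety $W\subset H$ that meets $S_Y$ and satisfies
$$p+q-2\leq\dim W+\delta(W).$$
If $W=H$, the right hand side is at most $(d-1)+(k-1)$ by (3.2.1). If $W\neq H$, it is at most $(d-2)+k$ by (3.2.2). In both cases $p+q\leq d+k$, a contradiction. This proves (4.1.1).

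Now let $V_1,\dots,V_r$ be the closures of the $d$-dimensional components of $S$. Choose dense open sets $S_i\subset V_i$ as in (4.1.1) that are pairwise disjoint and open in $S$. By (1.2.2), either $H^{p,q}(S_i)\neq0$ for some $i$, or $H^{p,q}(S\setminus\bigcup S_i)\neq0$. In the first case $V=V_i$ works, by (4.1.1) and (1.2.5). In the second case the induction hypothesis applies. $\square$

Corollary (0.6) follows from (4.1) and (3.1.3). Since (4.1) applies to any $S$, it also identifies the groups that fail to vanish.

**4.2 Corollary.** *Let $D$ be the support of an effective $\mathbb Q$-divisor $B$, let $Z=\mathbf B_+(L+B)$, and let $b$ be as in (3.1.4). Then the restriction map*
$$\mathbb H^q(X,\underline\Omega^p_X(\log D)\otimes L)\to H^{p,q}(Z\setminus D)$$
*is an isomorphism for $p+q>n+b$. Both sides vanish if in addition $\max\{p,q\}>\dim(Z\setminus D)$.*

**Proof.** By (4.1) and (3.1.4), $H^{p,q}(X\setminus(D\cup Z))=0$ for $p+q>n+b$. Apply (1.2.2) and (1.2.5). $\square$

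**4.2.1 Remark.** Let $X$ be the blow-up of $\mathbb P^n$ at a point, $L$ the pull-back of $\mathcal O(1)$, and $D=\emptyset$. Then (4.2) gives $H^q(X,\Omega^p_X\otimes L)\simeq H^q(\mathbb P^{n-1},\Omega^p_{\mathbb P^{n-1}})$ for $p+q>n$. This recovers Ramanujam's counterexample.

## §5. Base loci

**5.1 Theorem.** *Let $X$ be smooth, $D$ an snc divisor, and $B$ a $\mathbb Q$-divisor with $0\leq B\leq D$ and $\operatorname{supp}B=D$. Let $Z\subsetneq X$ be closed, and let $\mu:Y\to X$ be a projective birational morphism that is an isomorphism over $X\setminus Z$. Assume that*
$$\mu^*(L+B)=P+N,$$
*where $P$ is nef and $N$ is an effective $\mathbb Q$-divisor supported over $Z$.*

*If $H^q(X,\Omega^p_X(\log D)\otimes L)\neq0$ and $q>\dim Z$, then there is a subvariety $V\not\subset Z\cup D$, with strict transform $\widetilde V\subset Y$, such that*
$$\max\{p,q\}\leq\dim V\qquad\text{and}\qquad p+q\leq2\dim V-\nu(P|_{\widetilde V}).$$

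**Proof.** After further blow-ups over $Z$, we may assume that $Y$ is smooth and that $\Delta=\mu^{-1}(Z\cup D)$ is an snc divisor. Kawamata's covering lemma [Lazarsfeld04, 4.1.12] gives a finite cover $\tau:Y'\to Y$ such that $Y'$ is smooth, $\Delta'=\tau^{-1}\Delta$ is snc, and the pull-backs $B'$ and $N'$ of $B$ and $N$ are integral. Put $\pi=\mu\circ\tau$ and $P'=\pi^*L(B'-N')$. This is a line bundle in the class $\tau^*P$. Let
$$\mathcal F=\Omega^{n-p}_X(\log D)(-D)\otimes L^{-1},\qquad\mathcal G=\Omega^{n-p}_{Y'}(\log\Delta')\otimes P'^{-1}.$$
Since $\pi^*D\geq B'$ and $N'\geq0$, pull-back of forms gives a map $\mathcal F\to\pi_*\mathcal G$.

This map splits over $X^\circ=X\setminus Z$. Indeed, over $X^\circ$ the morphism $\pi$ is finite, $N'=0$, and $B'\geq\Delta'$. So there we have
$$\mathcal G\subset\Omega^{n-p}_{Y'}(\log\Delta')(-\Delta')\otimes\pi^*L^{-1}.$$
The trace, which is dual to the pull-back of logarithmic $p$-forms, maps the direct image of the right hand side to $\mathcal F$. The resulting endomorphism of $\mathcal F|_{X^\circ}$ is multiplication by $\deg\pi$.

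Hence the bottom arrow of the following commutative diagram is injective:
$$\begin{array}{ccc}
H^{n-q}(X,\mathcal F)&\longrightarrow&H^{n-q}(Y',\mathcal G)\\
\downarrow&&\downarrow\\
H^{n-q}(X^\circ,\mathcal F)&\longrightarrow&H^{n-q}(\pi^{-1}X^\circ,\mathcal G).
\end{array}$$
The sheaf $\mathcal F$ is locally free and $n-q<\operatorname{codim}Z$, so $H^{n-q}_Z(X,\mathcal F)=0$. Thus the left arrow is injective, and therefore so is the top one.

Serre duality on $X$ and on $Y'$ now gives
$$H^q(Y',\Omega^p_{Y'}(\log\Delta')(-\Delta')\otimes P')\neq0.$$
By (1.2.4) this is the group $H^{p,q}(Y'\setminus\Delta')$ of the triple $(Y',\emptyset,P')$. By (4.1) and (3.1.3) there is a subvariety $V'\not\subset\Delta'$ with $\max\{p,q\}\leq\dim V'$ and $p+q\leq2\dim V'-\nu(P'|_{V'})$. Take $V=\pi(V')$. The map $V'\to\widetilde V$ is finite and surjective, so dimension and numerical dimension are unchanged. $\square$

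**5.2 Proof of (0.8).** If the base locus in question is all of $X$, there is nothing to prove.

For (0.8.1), let $\mu$ be the blow-up of the base ideal of $m(L+B)$, with $m$ sufficiently divisible, and let $mN$ be the divisor defined by that ideal. Then $mP$ is base point free and $\nu(P|_{\widetilde V})=\dim\phi(V\setminus Z)$. Apply (5.1).

For (0.8.2), choose an ample $\mathbb Q$-divisor $A$ such that $Z=\mathbf B_+(L+B)$ equals $\mathbf B(L+B-A)$. Adding $\epsilon(D-B)$ to both $A$ and $B$, we may assume that $\operatorname{supp}B=D$. Blow up the base ideal of $m(L+B-A)$ and define $N$ as before. Then $P$ is the sum of $\mu^*A$ and a semi-ample class. So $\nu(P|_{\widetilde V})=\dim V$ for all $V\not\subset Z$, and (5.1) gives $p+q\leq n$ whenever the group is non-zero and $q>\dim Z$. $\square$

**5.3 Example.** The condition on $q$ in (0.8) is sharp. For $1\leq b<n$ let $\mathcal E=\mathcal O(-1)\oplus\mathcal O(1)^{\oplus(n-b)}$ on $\mathbb P^b$, and let $X=\mathbb P(\mathcal E)$ and $L=\mathcal O_X(1)$. Both $\mathbf B(L)$ and $\mathbf B_+(L)$ are the $b$-dimensional section given by the quotient $\mathcal O(-1)$.

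The number $h^b(X,L^m)=h^b(\mathbb P^b,\operatorname{Sym}^m\mathcal E)$ grows like $m^n$. For a vector bundle $\mathcal F$ one has
$$h^b(X,\mathcal F\otimes L^m)=\operatorname{rk}\mathcal F\cdot h^b(X,L^m)+O(m^{n-1}).$$
Therefore $H^b(X,\Omega^p_X\otimes L^m)\neq0$ for all $0\leq p\leq n$ and $m\gg0$. Since $\delta(X)\leq b$ by (3.1.4), the case $p=n$ shows that the bound (0.5.1) is attained by line bundles that are not nef.

## §6. Non-vanishing

Let $\iota:S\to Y$ be a dense open subset of a projective variety that carries a line bundle $L$. Write $H^{p,q}_!(S)$ and $H^{p,q}_*(S)$ for the groups (1.1) of the triples $(Y,\emptyset,L)$ and $(Y,Y\setminus S,L)$. The map $\iota_!\mathbb Q^H_S\to\iota_*\mathbb Q^H_S$ induces
$$\gamma^{p,q}_S:H^{p,q}_!(S)\to H^{p,q}_*(S).$$
It commutes with the pull-backs of (1.2.3). For every closed $D\subset Y\setminus S$ it factors through $\mathbb H^q(Y,\underline\Omega^p_Y(\log D)\otimes L)$. If $Y$ is smooth and $\Delta=Y\setminus S$ is snc, it is induced by the inclusion $\Omega^p_Y(\log\Delta)(-\Delta)\subset\Omega^p_Y(\log\Delta)$.

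**6.1 Lemma.** *Let $p,q\geq0$. Let $R$ be a projective variety of dimension $r=p+q$, with a line bundle $M$ and a dense open subset $R^\circ$. After shrinking $R^\circ$, there is an alteration $R'\to R$ with the following properties: $R'$ is smooth, the preimage $S'$ of $R^\circ$ is finite over $R^\circ$ and has snc complement, and $\gamma^{p,q}_{S'}\neq0$.*

**Proof.** We may assume $r>0$. After shrinking $R^\circ$, choose a resolution $R_1\to R$, isomorphic over $R^\circ$, such that $\Delta_1=R_1\setminus R^\circ$ is snc and there is a generically finite morphism $\rho:R_1\to(\mathbb P^1)^r$. We write $\mathcal O(c)$ for $\mathcal O(c,\dots,c)$ on a product of projective lines, and also for its pull-backs.

Since $\mathcal O(1)$ is big on $R_1$, there are $c,c'>0$ and non-zero maps
$$\mathcal O(-c)\to M(-\Delta_1)\subset M(\Delta_1)\to\mathcal O(c').$$
Every effective divisor on $R_1$ is dominated by the pull-back of a divisor in some $|\mathcal O(l)|$ on $(\mathbb P^1)^r$. So, after increasing $c'$, we may assume that the composite is the pull-back of a section $s\neq0$ of $\mathcal O(c+c')$ on $(\mathbb P^1)^r$.

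Fix $a\geq\max\{c,c'\}+2$. For $1\leq i\leq r$ let $C_i\to\mathbb P^1$ be a double cover branched at $2a$ general points, and let $C=\prod C_i$. Let $R'$ be a component of $R_1\times_{(\mathbb P^1)^r}C$. By Bertini's theorem $R'$ is smooth and the pull-back $\Delta'$ of $\Delta_1$ is snc. Consider the maps
$$\begin{aligned}H^q(C,\Omega^p_C(-c))&\to H^q(R',\Omega^p_{R'}(\log\Delta')(-\Delta')\otimes M)\\&\xrightarrow{\ \gamma\ }H^q(R',\Omega^p_{R'}(\log\Delta')\otimes M)\to H^q(R',\Omega^p_{R'}(c')).\end{aligned}$$
Their composite is multiplication by $s$ followed by the pull-back from $C$ to $R'$. That pull-back is injective by (1.2.3). So it suffices to show that
$$s:H^q(C,\Omega^p_C(-c))\to H^q(C,\Omega^p_C(c'))$$
is not zero.

The direct image of $\Omega^p_C$ on $(\mathbb P^1)^p\times(\mathbb P^1)^q$ has $\mathcal O(a-2)\boxtimes\mathcal O(-a)$ as a direct summand. Choose $x\in(\mathbb P^1)^p$ with $s(x,\cdot)\neq0$, and a section $u$ of $\mathcal O(a-2-c)$ on $(\mathbb P^1)^p$ with $u(x)\neq0$. On top cohomology, the map
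$$s(x,\cdot):H^q((\mathbb P^1)^q,\mathcal O(-a-c))\to H^q((\mathbb P^1)^q,\mathcal O(c'-a))$$
is surjective, and its target is not zero. Let $v$ lie outside its kernel. Then $s\cdot(u\boxtimes v)$ has non-zero restriction to $\{x\}\times(\mathbb P^1)^q$. $\square$

**6.2 Proposition.** *Let $(X,D,L)$ be any triple, $V\subset X$ a subvariety, and $\phi:V\to R$ a surjection onto a projective variety. Assume that $\phi(V\cap D)\neq R$ and that a positive power of $L|_V$ is pulled back from $R$. Put $e=\dim V-\dim R$. If*
$$0\leq p,q\leq\dim V\qquad\text{and}\qquad p+q\leq\dim V+e,$$
*then there is a finite morphism $f:Y\to V$ from a variety, with $f(Y)\not\subset D$, such that $\mathbb H^q(Y,\underline\Omega^p_Y(\log f^{-1}D)\otimes f^*L)\neq0$.*

**Proof.** Put $p_2=\min\{p,e\}$, $q_2=\min\{q,e\}$, $p_1=p-p_2$ and $q_1=q-q_2$. The assumptions give $r:=p_1+q_1\leq\dim R$. Replace $R$ by an $r$-dimensional subvariety through a general point, and $V$ by a component of its preimage that dominates it. Now $\dim R=r$ and $\dim V=r+e$.

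Line bundles acquire roots on finite covers [Lazarsfeld04, 4.1.10], and torsion line bundles become trivial on étale covers. So, after replacing $R$ and $V$ by finite covers, we may assume that $L|_V=\phi^*M$ for a line bundle $M$ on $R$.

Choose $e+1$ general members of a very ample linear system on $V$. Their intersection $\Lambda$ has dimension less than $r$, and they define $g:V\setminus\Lambda\to\mathbb P^e$. Let $R^\circ$ be the complement in $R$ of the images of $\Lambda$ and of the preimage of $D$. Apply (6.1) in bidegree $(p_1,q_1)$ to obtain $S'\subset R'$, shrinking $R^\circ$ as needed. The morphism
$$(\phi,g):V^\circ=\phi^{-1}R^\circ\to R^\circ\times\mathbb P^e$$
is proper. It is finite because $g^*\mathcal O(1)$ is ample on the fibres of $\phi$, and then it is surjective for dimension reasons.

Let $A$ be an abelian variety of dimension $e$, with a finite morphism to $\mathbb P^e$. Since $H^{q_2}(A,\Omega^{p_2}_A)\neq0$, the Künneth formula on $R'\times A$ shows that $\gamma^{p,q}_{S'\times A}\neq0$.

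Let $S$ be the normalization of an $(r+e)$-dimensional component of
$$V^\circ\times_{R^\circ\times\mathbb P^e}(S'\times A).$$
It is finite and surjective over both factors. Let $f:Y\to V$ be the normalization of $V$ in the function field of $S$, so that $S=f^{-1}V^\circ$. Let $Y'\subset Y\times R'\times A$ be the closure of the graph of $S\to S'\times A$. The pull-backs of $L$ and $M$ to $Y'$ agree. By (1.2.3), the map $\gamma^{p,q}_S$ is the same whether it is computed on $Y$ or on $Y'$.

The pull-back $H^{p,q}_*(S'\times A)\to H^{p,q}_*(S)$ is injective, again by (1.2.3). Hence $\gamma^{p,q}_S\neq0$. As $S$ is disjoint from $f^{-1}D$, this map factors through $\mathbb H^q(Y,\underline\Omega^p_Y(\log f^{-1}D)\otimes f^*L)$. $\square$

We can now prove (0.7), with an explicit description of the region.

**6.3 Theorem.** *Let $B$ be an effective $\mathbb Q$-divisor on $X$ with support $D$, and assume that $L$ and $L+B$ are semi-ample. Let $\phi$ be the product of the morphisms given by base point free multiples of $L$ and of $L+B$. For $p,q\geq0$ the following are equivalent.*

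(6.3.1) *There is a finite morphism $f:Y\to X$ from a variety, with $f(Y)\not\subset D$, such that $\mathbb H^q(Y,\underline\Omega^p_Y(\log f^{-1}D)\otimes f^*L)\neq0$.*

(6.3.2) *Some $V\not\subset D$ satisfies $\max\{p,q\}\leq\dim V$ and $p+q\leq\dim V+\delta(V)$.*

(6.3.3) *Some $V\not\subset D$ satisfies $\max\{p,q\}\leq\dim V$ and $p+q\leq2\dim V-\dim\phi(V)$.*

**Proof.** Theorem (4.1) on $Y$, together with (3.1.2), shows that (6.3.1) implies (6.3.2). Since $\nu((L+\frac12B)|_V)=\dim\phi(V)$, we get (6.3.3) from (6.3.2) by applying (3.1.3) to $\frac12B$.

Let $V$ be as in (6.3.3). No component of a general fibre of $V\to\phi(V)$ is contained in $D$. If such a component met $D$, it would contain a curve on which $B$ has positive degree. But $B=(L+B)-L$ has degree zero on every curve contracted by $\phi$. So $\phi(V\cap D)\neq\phi(V)$, and (6.2) gives (6.3.1). $\square$

**6.4 Remark.** Semi-ampleness cannot be replaced by nefness in (0.7). Let $L$ be a non-torsion line bundle of degree zero on an elliptic curve $X$, and let $D=\emptyset$. Then $\delta(X)=1$, so $(p,q)=(1,1)$ satisfies (0.5.1). However, $L$ remains non-trivial on the normalization of every finite cover $Y$ of $X$, and so $\mathbb H^1(Y,\underline\Omega^1_Y\otimes L)=0$. The same group is non-zero for $L=\mathcal O_X$. Thus no criterion that depends only on the numerical class of $L$ can be exact for all line bundles.
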